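\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\brak}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Homogenisation for a Passive Scalar\\
Driven by Locally Supported Transport Noise}
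\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transport noise acting at small scales can produce an effective diffusion at
large scales. For a noise made of compactly supported vortices on a lattice of
mesh $1/N$, Butori, Mayorcas and Morlacchi proved that a passive scalar
converges to the solution of a heat equation with a homogenised diffusivity. We
give a short, direct proof of their theorem. Tested against a plane wave written
in harmonic coordinates, the SPDE becomes a scalar linear equation with errors of
order $1/N$, which the energy identity controls. No homogenisation theorem,
semigroup theory or compactness argument is used, and we obtain a rate that is
uniform in time. We also give short proofs of their bounds on the effective
diffusivity. Our lower bound is explicit, and it shows that the additional
diffusivity survives the limit of vanishing molecular diffusivity as soon as
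neighbouring vortices overlap.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the large $N$ behaviour of the equation
\begin{equation}\label{eq:strat}
 \dd u^N_t=\kappa\Delta u^N_t\dd t
 +\sqrt2\sum_k\sigma^N_k\cdot\nabla u^N_t\circ\dd W^k_t
 \qquad\text{on }\R_+\times\T^2 .
\end{equation}
Here $\kappa>0$, and the \emph{patch} $\sigma^N_k$ is a circular vortex with
centre $k/N$ and radius $c/N$. Neighbouring patches overlap when $c>1/2$.

White-in-time velocity fields have served as models of turbulent advection since
Kraichnan \cite{Kra68}. Galeati \cite{Gal20} showed that, when such a noise is
moved to small scales, the martingale in the It\^o formulation can vanish while
the It\^o--Stratonovich corrector remains. Rates were obtained in \cite{FGL24},
and convergence in stronger topologies in \cite{Agr24,LT26}. In these works the
corrector is a multiple of the Laplacian. For the vortex patch noise introduced in
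\cite{FGL22} it has rapidly oscillating coefficients instead. Butori, Mayorcas and
Morlacchi \cite[Thm.~2.7]{BMM25} identified the limit of \eqref{eq:strat} as a heat
equation whose diffusivity $C(c,\kappa)$ is given by a cell problem. They also
estimated $C(c,\kappa)$ in several ranges of $c$ \cite[Thm.~2.8]{BMM25}.

Their proof of the limit, which is the only one we know of, has four stages.
Following \cite{FGL22}, $u^N$ is first compared with the solution of a
deterministic equation with oscillating coefficients, using an analytic semigroup,
its $L^\infty$ bound and the mild formulation. The parabolic homogenisation theorem
of \cite{BLP78} is applied to that equation. The Aubin--Lions lemma makes the
convergence uniform in time. Finally, the homogenised matrix is shown to be scalar
by computing how the cell solutions transform under lattice symmetries.

Our first aim is to replace the first three stages by one computation. Let
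$\mcL^N$ be the drift operator in the It\^o form of \eqref{eq:strat}, and let
$w_\xi(y)=\xi\cdot y+\chi_\xi(y)$ solve the cell problem in the direction $\xi$.
The function $g=\exp(iw_\xi(N\,\cdot\,)/N)$ has modulus one, is within $O(1/N)$ of
$e^{i\xi\cdot x}$, and satisfies the exact identity
\[
 \mcL^Ng=-q_\xi(N\,\cdot\,)\,g ,
\]
where $q_\xi$ is periodic with mean $C(c,\kappa)|\xi|^2$. Hence $\brak{u^N_t,g}$
solves the equation of a Fourier mode of the limiting heat equation, up to two
errors. The Cauchy--Schwarz inequality shows that both are $O(1/N)$. The fourth
stage reduces to the invariance of the cell energy under a quarter turn. The only
results from PDE and SPDE theory that we quote are the solvability and smoothness
of the cell problem, the well-posedness of \eqref{eq:strat}, and It\^o's formula
for the squared norm. All of them are also used in \cite{BMM25}, except for
smoothness, which is textbook elliptic regularity.

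Our second aim is to shorten the proof of the bounds on $C(c,\kappa)$. The lower
bound in \cite{BMM25} is stated for $c\ge\sqrt2/2$ and relies on a case by case
study of the rank of the noise covariance. We integrate along the streamlines of
a single patch instead. This takes a few lines and covers every $c>1/2$.

The ingredients have a long history. Oscillating test functions are due to Murat
and Tartar \cite{MT97}. The harmonic coordinates $w_\xi$ underlie the martingale
approach to periodic diffusions \cite[Ch.~3]{BLP78}, and composing test functions
with them is the idea of \cite{AB05,OZ07}. One may also view $g$ as a first order
approximation of a Bloch wave \cite{CV97}. The estimate of the martingale through
the small supports of the patches is a version of those in \cite{FGL22} and
\cite[Lem.~3.3]{BMM25}. Monotonicity of the energy is used to pass from weak to
strong norms in \cite{FGL24} and \cite[Sec.~5.2]{LT26}. Our upper bounds on
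$C(c,\kappa)$ use the competitor of \cite{BMM25}. The lower bound replaces their
integrals over straight lines by integrals over arcs, and is an instance of the
length--area method \cite[Ch.~4]{Ahl73}. What we add is the direct use of $g$ in
the stochastic equation, and the choice of the arcs.

Section~\ref{sec:setting} describes the model and states the results.
Section~\ref{sec:scaling} proves the scaling limit, and
Section~\ref{sec:diffusivity} proves the bounds on the diffusivity.

\subsection{Notation and Preliminaries}
\begin{itemize}
\item $\T^2=\R^2/\Z^2$, and functions on $\T^2$ are regarded as periodic functions
on $\R^2$. The quarter turn is $Jy=y^\perp=(-y_2,y_1)$, and $\nabla^\perp=J\nabla$.
\item $\|\cdot\|$ is the norm of $L^2(\T^2)$, and $\brak{u,v}=\int_{\T^2}uv$, with
no complex conjugation. Sobolev spaces on $\T^2$ are denoted by $\mcH^s$. A
subscript $0$ on a function space indicates zero mean.
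\item $\Gamma=2\pi\Z^2\setminus\{0\}$, $g_\xi(x)=e^{i\xi\cdot x}$ and
$\hat v(\xi)=\brak{v,g_{-\xi}}$. The orthogonal projection onto the frequencies
$|\xi|\le R$ is $P_R$.
\item $K$ denotes a finite constant that may change from line to line. It depends
only on $c$, $\kappa$ and the stream function $\psi$ of
Section~\ref{sec:noise}. We write $a\lesssim b$ for $a\le Kb$.
\end{itemize}

\subsection{The Cell Problem}\label{sec:cell}
Let $H$ be a smooth periodic field of symmetric matrices with $H\ge\kappa I$. For
$\xi\in\R^2$ put
\[
 V_\xi=\{y\mapsto\xi\cdot y+\chi(y):\chi\in\mcH^1\},\qquad
 \mcE(w)=\int_{\T^2}\nabla w\cdot H\nabla w\quad\text{for }w\in V_\xi .
\]
By the Riesz representation theorem there is a unique $\chi_\xi\in\mcH^1_0$ such
that $w_\xi(y)=\xi\cdot y+\chi_\xi(y)$ is a weak solution of
\begin{equation}\label{eq:cell}
 \nabla\cdot(H\nabla w_\xi)=0 .
\end{equation}
Weak solutions of uniformly elliptic equations with smooth coefficients and
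smooth right-hand side are smooth \cite[Sec.~6.3.1, Thm.~3]{Eva10}. Thus $\chi_\xi$
is smooth, and by uniqueness it is linear in $\xi$.

The homogenised matrix is defined by $\bar H\xi=\int_{\T^2}H\nabla w_\xi$. Equation
\eqref{eq:cell} says that $H\nabla w_\xi$ is orthogonal to gradients of periodic
functions. Therefore $\eta\cdot\bar H\xi=\int_{\T^2}\nabla w_\eta\cdot H\nabla w_\xi$,
so $\bar H$ is symmetric, and
\begin{equation}\label{eq:var}
 \xi\cdot\bar H\xi=\mcE(w_\xi)=\min_{w\in V_\xi}\mcE(w).
\end{equation}

\section{Setting}\label{sec:setting}
We work with the model of \cite{BMM25} under the scaling assumed in their main
theorems, which in their notation is $\theta^N_k=r=1/N$.

\subsection{The Noise}\label{sec:noise}
Fix $c,\kappa>0$ and a smooth radial function $\psi(y)=f(|y|)$ on $\R^2$ that
vanishes for $|y|\ge c$. The basic vortex is the divergence free field
\[
 \sigma(y)=\nabla^\perp\psi(y)=f'(|y|)\,\frac{y^\perp}{|y|}.
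\]
As in \cite{BMM25}, $N$ is an integer larger than $2c$. For
$k\in\{0,\dots,N-1\}^2$ let $W^k$ be independent standard Brownian motions, and let
\[
 \sigma^N_k(x)=\sum_{l\in k+N\Z^2}\sigma(Nx-l),\qquad x\in\T^2 .
\]
The support of $\sigma^N_k$ in $\T^2$ has area at most $\pi c^2/N^2$. The terms of
the last sum have disjoint supports, so
\begin{equation}\label{eq:A}
 \sum_k\sigma^N_k(x)\otimes\sigma^N_k(x)=A(Nx),\qquad
 A(y)\coloneqq\sum_{l\in\Z^2}\sigma(y-l)\otimes\sigma(y-l).
\end{equation}
The field $A$ is smooth, periodic and non-negative. From now on
\[
 H=\kappa I+A,\qquad \mcL^Nv=\nabla\cdot\big(H(N\,\cdot\,)\nabla v\big).
\]

\subsection{Solutions and the Energy Identity}
Equation \eqref{eq:strat} is understood in its It\^o form, as follows.

\begin{definition}\label{def:sol}
A weak solution with datum $u_0\in L^2_0$ is an adapted process $u^N$ that belongs
to $L^2\big(\Omega;C([0,T];L^2_0)\cap L^2(0,T;\mcH^1_0)\big)$ for every $T>0$,
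starts from $u_0$, and satisfies
\begin{equation}\label{eq:weak}
 \dd\brak{u^N_t,g}=\brak{u^N_t,\mcL^Ng}\dd t
 +\sqrt2\sum_k\brak{\sigma^N_k\cdot\nabla u^N_t,g}\dd W^k_t
 \qquad\text{for all }g\in C^\infty(\T^2).
\end{equation}
\end{definition}

By linearity $g$ may be complex valued. The operators
$\mcL^N:\mcH^1_0\to\mcH^{-1}_0$ and
$B_k=\sqrt2\,\sigma^N_k\cdot\nabla:\mcH^1_0\to L^2_0$ are bounded. By \eqref{eq:A}
and $\nabla\cdot\sigma^N_k=0$,
\[
 2\brak{\mcL^Nv,v}+\sum_k\|B_kv\|^2=-2\kappa\|\nabla v\|^2,\qquad\brak{B_kv,v}=0 .
\]
The first identity is the coercivity condition of the variational theory of SPDEs.
For bounded linear operators satisfying it, \cite[Thms.~4.2.4 and 4.2.5]{LR15} give
a unique solution $u=u^N$, together with the It\^o formula
\[
 \dd\|u\|^2=\Big(2\brak{\mcL^Nu,u}+\sum_k\|B_ku\|^2\Big)\dd t
 +2\sum_k\brak{B_ku,u}\dd W^k .
\]
Hence, almost surely,
\begin{equation}\label{eq:energy}
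 \|u^N_t\|^2+2\kappa\int_0^t\|\nabla u^N_s\|^2\dd s=\|u_0\|^2
 \qquad\text{for all }t\ge0 .
\end{equation}

\subsection{Main Results}
The first theorem is \cite[Thm.~2.7]{BMM25}, with rates added and with no
restriction to a finite time interval. As in that paper, the dependence of
$C(c,\kappa)$ on $\psi$ is not shown in the notation.

\begin{theorem}\label{th:main}
For all $c,\kappa>0$ one has $\bar H=C\,I$ with $C=C(c,\kappa)\ge\kappa$. Let
$u_0\in L^2_0$, let $u^N$ be the weak solution with datum $u_0$, and let $\bar u$
solve
\[
 \partial_t\bar u=C\Delta\bar u,\qquad\bar u_0=u_0 .
\]
Then, for all $N>2c$, $t\ge0$ and $\phi\in C^\infty(\T^2)$,
\begin{align}
 \EE|\brak{u^N_t-\bar u_t,\phi}|^2
 &\le\frac K{N^2}\Big(\sum_{\xi\in\Gamma}|\xi|\,|\hat\phi(\xi)|\Big)^2\|u_0\|^2,
 \label{eq:main1}\\
 \EE\|u^N_t\|^2&\le\Big(2e^{-8\pi^2Ct}+\frac K{\sqrt N}\Big)\|u_0\|^2 .
 \label{eq:main2}
\end{align}
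In particular $\sup_{t\ge0}\EE|\brak{u^N_t-\bar u_t,\phi}|^2\to0$ as $N\to\infty$.
Also, for each $\eps>0$ there is $N(\eps)$ such that
\begin{equation}\label{eq:main3}
 \EE|\brak{u^N_t,\phi}|^2\le2\big(\eps+e^{-2Ct}\big)\|u_0\|^2\|\phi\|^2
 \qquad\text{for all }N\ge N(\eps),\ t\ge0,\ \phi\in L^2 .
\end{equation}
\end{theorem}

The second theorem contains \cite[Thm.~2.8]{BMM25}, with explicit constants.

\begin{theorem}\label{th:bounds}
The following bounds hold for every $\kappa>0$.
\begin{enumerate}[label=\roman*)]
\item\label{it:1} If $c<1/2$, then $\kappa\le C(c,\kappa)\le\kappa/(1-2c)$.
\item\label{it:2} If $c=1/2$, then for every real $n\ge1$ and $p=\lceil n/2\rceil$,
\[
 \kappa\le C(c,\kappa)\le
 \big(1+\|\psi\|^2_{W^{p+1,\infty}}\big)\big(\kappa+\kappa^{1-1/n}\big).
\]
\item\label{it:3} If $c>1/2$ and $\psi$ is not identically zero on $\{|y|>1/2\}$,
then
\[
 C(c,\kappa)\ge\kappa+m,\qquad m\coloneqq\frac4\pi\int_{1/2}^cf'(r)^2\dd r>0 .
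\]
Multiplying $\psi$ by $a$ multiplies $m$ by $a^2$, so $m$ can be made as large as
desired.
\end{enumerate}
\end{theorem}

\begin{remark}
We have made explicit two conventions of \cite{BMM25}. First, their Theorem~2.7
displays \eqref{eq:main3} without the factor $\|\phi\|^2$. Some normalisation is
needed because the left side is quadratic in $\phi$, and their Corollary~3.10
proves the bound with a constant depending on $\phi$. Second, their lower bound
takes the support of a patch to be the whole disc of radius $c$ (see the proof of
their Lemma~4.1). This implies our hypothesis on $\psi$ in \ref{it:3}, which by
\ref{it:2} is also necessary.
\end{remark}

\begin{remark}
The range $1/2<c<\sqrt2/2$ is treated only numerically in \cite[Sec.~5]{BMM25},
where the fitted value of $\lim_{\kappa\to0}C(c,\kappa)$ is compatible with zero.
By \ref{it:3}, the limit is in fact strictly positive for patches of such a radius.
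\end{remark}

\section{The Scaling Limit}\label{sec:scaling}
We prove Theorem~\ref{th:main}. After identifying $\bar H$, we estimate one Fourier
mode of $u^N-\bar u$ and then sum over the modes. By linearity we assume
$\|u_0\|=1$, and we write $u=u^N$. By \eqref{eq:energy}, almost surely
$t\mapsto\|u_t\|$ is non-increasing and
\begin{equation}\label{eq:apriori}
 \|u_t\|\le1,\qquad\int_0^\infty\|\nabla u_s\|^2\dd s\le\frac1{2\kappa}.
\end{equation}

\subsection{Isotropy of the Homogenised Matrix}
\begin{lemma}\label{lem:iso}
One has $\bar H=C\,I$ for some $C\ge\kappa$.
\end{lemma}
\begin{proof}
For $w\in V_\xi$ the gradient $\nabla w$ is periodic, so the sum defining $A$
unfolds into an integral over the plane:
\begin{equation}\label{eq:unfold}
 \mcE(w)=\kappa\int_{\T^2}|\nabla w|^2+\int_{\R^2}|\sigma\cdot\nabla w|^2 .
\end{equation}
Since $\sigma(Jy)=J\sigma(y)$, both terms are invariant under $w\mapsto w\circ J$,
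which maps $V_\xi$ onto $V_{J^\top\xi}$. By \eqref{eq:var},
$J\bar HJ^\top=\bar H$. For a symmetric $2\times2$ matrix this means
$\bar H_{11}=\bar H_{22}$ and $\bar H_{12}=0$. Finally, $\nabla w$ has mean $\xi$,
so the first term of \eqref{eq:unfold} is at least $\kappa|\xi|^2$.
\end{proof}

\subsection{Controlling a Single Fourier Mode}
\begin{proposition}\label{prop:mode}
For all $\xi\in\Gamma$, $N>2c$ and $t\ge0$,
\[
 \EE|\brak{u_t-\bar u_t,g_\xi}|^2\lesssim\frac{|\xi|^2}{N^2}.
\]
\end{proposition}
\begin{proof}
Set
\[
 g(x)=e^{iw_\xi(Nx)/N}=g_\xi(x)\,e^{i\chi_\xi(Nx)/N},\qquad
 q=\nabla w_\xi\cdot H\nabla w_\xi,\qquad\lambda=C|\xi|^2 .
\]
Both $g$ and $q$ are smooth and periodic, and $q$ has mean $\lambda$ by
\eqref{eq:var} and Lemma~\ref{lem:iso}. We have
$\nabla g=i(\nabla w_\xi)(N\,\cdot\,)\,g$, so the cell equation \eqref{eq:cell}
gives
\begin{equation}\label{eq:key}
 \mcL^Ng=iN\big(\nabla\cdot(H\nabla w_\xi)\big)(N\,\cdot\,)\,g-q(N\,\cdot\,)\,g
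 =-q(N\,\cdot\,)\,g .
\end{equation}
Since $\chi_\xi$ is real, smooth and linear in $\xi$, we also have the pointwise
bounds
\begin{equation}\label{eq:sizes}
 |g|=1,\qquad|g-g_\xi|\lesssim\frac{|\xi|}N,\qquad
 |\nabla g|\lesssim|\xi|,\qquad|\lambda-q|\lesssim|\xi|^2 .
\end{equation}
By \eqref{eq:weak} and \eqref{eq:key}, the scalar process $Z_t=\brak{u_t,g}$ solves
$\dd Z=(-\lambda Z+\rho)\dd t+\sum_kb^k\dd W^k$, where
\[
 \rho_s=\brak{(\lambda-q)(N\,\cdot\,),u_sg},\qquad
 b^k_s=\sqrt2\,\brak{\sigma^N_k\cdot\nabla u_s,g}.
\]
Therefore
\begin{equation}\label{eq:duhamel}
 Z_t-e^{-\lambda t}Z_0=\int_0^te^{-\lambda(t-s)}\rho_s\dd s
 +\sum_k\int_0^te^{-\lambda(t-s)}b^k_s\dd W^k_s .
\end{equation}

\emph{The drift.} The function $(\lambda-q)(N\,\cdot\,)$ has mean zero and period
$1/N$ in each variable, so all its frequencies have modulus at least $2\pi N$.
Parseval's identity, Cauchy--Schwarz and \eqref{eq:sizes} give
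\[
 |\rho_s|\le\frac{\|\lambda-q\|\,\|\nabla(u_sg)\|}{2\pi N}
 \lesssim\frac{|\xi|^2}N\big(\|\nabla u_s\|+|\xi|\big).
\]
By Cauchy--Schwarz in time and \eqref{eq:apriori}, almost surely
\[
 \int_0^te^{-\lambda(t-s)}|\rho_s|\dd s
 \lesssim\frac{|\xi|^2}N\Big(\frac1{\sqrt\lambda}+\frac{|\xi|}\lambda\Big)
 \lesssim\frac{|\xi|}N .
\]

\emph{The martingale.} We apply Cauchy--Schwarz on the support of each patch, and
use $|g|=1$ and \eqref{eq:A}:
\[
 \sum_k|b^k_s|^2\le\frac{2\pi c^2}{N^2}\sum_k\|\sigma^N_k\cdot\nabla u_s\|^2
 =\frac{2\pi c^2}{N^2}\int_{\T^2}\nabla u_s\cdot A(N\,\cdot\,)\nabla u_s
 \lesssim\frac{\|\nabla u_s\|^2}{N^2}.
\]
By It\^o's isometry and \eqref{eq:apriori}, the last term of \eqref{eq:duhamel} has
second moment at most $K/N^2$.

We have shown that $\EE|Z_t-e^{-\lambda t}Z_0|^2\lesssim|\xi|^2/N^2$. The heat
equation gives $\brak{\bar u_t,g_\xi}=e^{-\lambda t}\brak{u_0,g_\xi}$, hence
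\[
 \brak{u_t-\bar u_t,g_\xi}
 =\big(Z_t-e^{-\lambda t}Z_0\big)+\brak{u_t-e^{-\lambda t}u_0,\,g_\xi-g}.
\]
The last bracket has modulus at most $2\|g_\xi-g\|\lesssim|\xi|/N$.
\end{proof}

\subsection{Combining the Modes}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Expand $\phi$ in its Fourier series. The constant mode does not contribute, because
$u_t-\bar u_t$ has mean zero. So \eqref{eq:main1} follows from
Proposition~\ref{prop:mode} and the triangle inequality in $L^2(\Omega)$.

To prove \eqref{eq:main2}, let $R>0$. Summing Proposition~\ref{prop:mode} over the
at most $KR^2$ frequencies $\xi\in\Gamma$ with $|\xi|\le R$ gives
\begin{equation}\label{eq:low}
 \EE\|P_R(u_s-\bar u_s)\|\lesssim R^2/N\qquad\text{for all }s\ge0 .
\end{equation}
Since $\|u_s\|,\|\bar u_s\|\le1$,
\[
 \|u_s\|^2\le\|P_Ru_s\|^2+R^{-2}\|\nabla u_s\|^2
 \le\|\bar u_s\|^2+2\|P_R(u_s-\bar u_s)\|+R^{-2}\|\nabla u_s\|^2 .
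\]
For $0<h\le t$, average this over $s\in[t-h,t]$. Both $\|u_s\|$ and $\|\bar u_s\|$
are non-increasing, so \eqref{eq:low} and \eqref{eq:apriori} yield
\begin{equation}\label{eq:average}
 \EE\|u_t\|^2\le\|\bar u_{t-h}\|^2+\frac{KR^2}N+\frac1{2\kappa hR^2}.
\end{equation}
Take $R=N^{1/4}$ and fix $h$ by $e^{8\pi^2Ch}=2$. Since $|\xi|\ge2\pi$ on $\Gamma$,
we have $\|\bar u_{t-h}\|^2\le e^{-8\pi^2C(t-h)}=2e^{-8\pi^2Ct}$. This proves
\eqref{eq:main2} for $t\ge h$. For $t<h$ it holds because
$\|u_t\|^2\le1\le2e^{-8\pi^2Ct}$.

Finally, \eqref{eq:main3} follows from \eqref{eq:main2} and Cauchy--Schwarz as soon
as $K/\sqrt N\le2\eps$.
\end{proof}

\begin{remark}[Strong convergence]
The same estimates give $\sup_{t\ge0}\EE\|u^N_t-\bar u_t\|^2\to0$. In particular
the energy profile converges in mean, a point left open in
\cite[Rem.~2.6]{BMM25}. Indeed, write
\[
 \|u_t-\bar u_t\|^2=\|u_t\|^2-\|\bar u_t\|^2-2\brak{u_t-\bar u_t,\bar u_t}.
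\]
For $t\ge h$ use \eqref{eq:average} and the inequality
$\|\bar u_{t-h}\|^2-\|\bar u_t\|^2\le1-\|\bar u_h\|^2$, which is checked mode by
mode. For $t<h$ use $\|u_t\|\le1$ and $\|\bar u_t\|\ge\|\bar u_h\|$. Splitting the
bracket with $P_R$ and applying \eqref{eq:low}, we get
\[
 \sup_{t\ge0}\EE\|u_t-\bar u_t\|^2
 \le1-\|\bar u_h\|^2+\frac{KR^2}N+\frac1{2\kappa hR^2}+4\|u_0-P_Ru_0\| .
\]
Now let $N\to\infty$, then $R\to\infty$, then $h\to0$.
\end{remark}

\section{Analysis of the Effective Diffusivity}\label{sec:diffusivity}
We prove Theorem~\ref{th:bounds}. Let $e_1=(1,0)$. By \eqref{eq:var} and
Lemma~\ref{lem:iso}, $C(c,\kappa)\ge\kappa$ is the minimum of $\mcE$ over
$V_{e_1}$. This is the set of locally $\mcH^1$ functions that are $1$-periodic in
$y_2$ and satisfy
\begin{equation}\label{eq:jump}
 w(y+e_1)=w(y)+1 .
\end{equation}

\subsection{The regime \texorpdfstring{$c\le1/2$}{c at most 1/2}}
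In this regime the whole increment \eqref{eq:jump} can be placed in a strip on
which the patches vanish or are small.

\begin{proof}[Proof of Theorem~\ref{th:bounds} \ref{it:1} and \ref{it:2}]
For $0<\delta\le1/2$ let $S=\{y\in[0,1]^2:|y_1-1/2|<\delta\}$. Take the piecewise
linear function $w\in V_{e_1}$ with $w(0)=0$ and
$\nabla w=(2\delta)^{-1}\mathbf 1_S\,e_1$ on $[0,1]^2$. Every point of $S$ is at
distance more than $1/2-\delta$ from $\Z^2$. Since $c\le1/2$, at most one term of
the sum defining $A$ is non-zero at any point. As $S$ has area $2\delta$,
\begin{equation}\label{eq:strip}
 C(c,\kappa)\le\mcE(w)\le
 \frac1{2\delta}\Big(\kappa+\sup_{r\ge1/2-\delta}f'(r)^2\Big).
\end{equation}
If $c<1/2$, the choice $\delta=1/2-c$ makes the supremum vanish and proves
\ref{it:1}.

If $c=1/2$, all derivatives of $f(r)=\psi(re_1)$ vanish for $r\ge1/2$. By Taylor's
formula the supremum is at most $\|\psi\|^2_{W^{p+1,\infty}}\delta^{2p}$. Choose
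$2\delta=\min(1,\kappa^{1/n})$. Since $2p\ge n$, we have
$\delta^{2p}\le(2\delta)^n\le\kappa$. Moreover
$\kappa/(2\delta)\le\kappa+\kappa^{1-1/n}$, so \eqref{eq:strip} gives \ref{it:2}.
\end{proof}

\subsection{The regime \texorpdfstring{$c>1/2$}{c greater than 1/2}}
In this regime a streamline of one patch joins a point to its translate by $e_1$,
so $w$ must vary along it.

\begin{proof}[Proof of Theorem~\ref{th:bounds} \ref{it:3}]
Let $w=w_{e_1}$, and let $\partial_\tau$ denote the derivative with respect to arc
length $\ell$ on circles centred at the origin. In polar coordinates
\eqref{eq:unfold} gives
\begin{equation}\label{eq:polar}
 C(c,\kappa)=\mcE(w)\ge
 \kappa+\int_0^cf'(r)^2\int_{|y|=r}|\partial_\tau w|^2\dd\ell\dd r .
\end{equation}
For $r>1/2$ the circle $|y|=r$ contains the two points
$\big(\pm1/2,\sqrt{r^2-1/4}\,\big)$, which differ by $e_1$. The shorter arc
$\gamma$ between them has length $2r\arcsin\frac1{2r}\le\pi/2$. By \eqref{eq:jump}
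and Cauchy--Schwarz,
\[
 1=\Big|\int_\gamma\partial_\tau w\dd\ell\Big|^2
 \le\frac\pi2\int_\gamma|\partial_\tau w|^2\dd\ell .
\]
The same holds for the arc $-\gamma$, which is disjoint from $\gamma$. So the inner
integral in \eqref{eq:polar} is at least $4/\pi$ for every $r>1/2$, and
$C(c,\kappa)\ge\kappa+m$. If $m$ were zero, $f$ would be constant on $[1/2,c]$ and
hence equal to $f(c)=0$ there, contrary to the hypothesis.
\end{proof}

\end{document}
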